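\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\newtheorem{remark}[pro]{Remark}
\newtheorem{definition}[pro]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\hal}{\frac12}
\newcommand{\np}{\nabla^\perp}
\newcommand{\lti}{L^{2,\infty}}
\newcommand{\dl}{d_\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\sn}[1]{\|#1\|_{L^\infty}}

\title{Sharp Lorentz space estimates and coercivity\\ for the Coulombian renormalized energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

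\begin{abstract}
We prove a sharp form of the Serfaty--Tice estimate for the current generated by $n$ point charges in the plane. The factor $1+\beta$ in front of the renormalized energy and the boundary error $n'\log n'$ are both removed, and the $\lti$ bound holds with the best constant. We also show that for cutoffs of class $C^{2,\alpha}$ the energy controls the current with an error that does not depend on the number of charges. On a fixed bounded domain, the optimal error is of order $(\log n)^2$ for cutoffs bounded in $C^2$, and of order $n^{1/2}(\log n)^{3/2}$ for cutoffs bounded in Lipschitz norm. The proofs use explicit trial potentials in place of the ball construction.
\end{abstract}

\section{Introduction}

The Coulombian renormalized energy of Sandier and Serfaty \cite{ss1} measures the interaction of point charges in the plane with one another and with a background of opposite sign. Given an open set $U\subset\mr^2$ and a set $\Lambda\subset U$ of $n\ge1$ points, it is computed from a current $j\in L^1_{\rm loc}(U;\mr^2)$ that solves
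\begin{equation}\label{eqj}
\curl j=2\pi\sum_{p\in\Lambda}\delta_p-m,\qquad \dv j=0\qquad\text{in }U.
\end{equation}
The background $m$ is a non-negative Radon measure on $U$, extended by zero. As in \cite{st}, we assume that for some $M>0$
\begin{equation}\label{density}
m(B(x,r))\le\pi Mr\qquad\text{for all }x\in U,\ 0<r<1.
\end{equation}
By a \emph{weight} we mean a non-negative Lipschitz function $\chi$ with compact support in $U$. The energy of $j$ with weight $\chi$ is
\begin{equation}\label{WR}
W(j,\chi)=\lim_{\eta\to0}\Big(\hal\int_{U_\eta}\chi|j|^2+\pi\log\eta\sum_{p\in\Lambda}\chi(p)\Big),
\qquad U_\eta=U\setminus\bigcup_{p\in\Lambda}\bar B(p,\eta).
\end{equation}
The energy per unit volume of an infinite configuration is obtained by taking for $\chi$ cutoff functions of larger and larger sets.

When $m$ is Lebesgue measure, this energy governs Ginzburg--Landau vortex lattices \cite{ss1} and the two-dimensional Coulomb gas \cite{ss2}. When $m$ is length measure on a line, it governs one-dimensional log gases \cite{ss3}. In these applications one has to bound $j$ in terms of $W(j,\chi)$, although $W(j,\chi)$ has no sign and $j$ is not square integrable. Since $|j|$ is of size $1/|x-p|$ near a charge, the natural space for such a bound is the Lorentz space $\lti$, with norm
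\begin{equation}\label{deflor}
\|f\|_{\lti}=\sup_{0<|E|<\infty}|E|^{-1/2}\int_E|f|.
\end{equation}

The estimates of \cite[Lemma 4.7 and Proposition 4.9]{ss1} lose a logarithm of the number of points. Serfaty and Tice, building on their work \cite{st0} and on the ball construction of Jerrard \cite{je} and Sandier \cite{sa}, confined the loss in the bound for $j$ to the region where $\chi$ is small. Write $\widehat U=\{x\mid\dist(x,U)<1\}$.

\begin{known}[\cite{st}, Theorem 1]
Assume \eqref{density}, and that \eqref{eqj} holds in $\widehat U$ with $n$ charges. Let $\chi$ be a smooth weight. There is a vector field $G$ with $\|G\|_{\lti}^2\le Cn$ such that, for every $\beta>0$,
\begin{equation}\label{ST}
\hal\int\chi|j-G|^2\le(1+\beta)W(j,\chi)+C_\beta n(\sn{\chi}+\sn{\nabla\chi})+C_\beta\sn{\chi}\,n'\log n',
\end{equation}
where $C_\beta$ depends on $\beta$ and $M$, and $n'$ is the number of $p\in\Lambda$ for which $B(p,\hal)$ meets $\{0<\chi\le\hal\sn{\chi}\}$.\footnote{The factor $\sn{\chi}$ in the last term is not displayed in the statement in \cite{st}, but it is present in Steps 3 and 4 of the proof. It equals $1$ for cutoff functions.}
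\end{known}

Later work has mostly renormalized the energy in another way, by smearing the charges \cite{rs,ps}. Smearing each charge at the scale of the distance to its nearest neighbor gives bounds on the field whose errors are linear in the number of points; see \cite{ls,as,ros} and \cite[Chapter 4]{lectures}. Those bounds concern either the total energy or a local energy in which the charges near the boundary are treated differently from the others, and they are not estimates for $W(j,\chi)$. Weak $L^2$ estimates have also been extended to maps into compact manifolds \cite{mrv}. For $W(j,\chi)$ itself we know of no improvement of \eqref{ST}. The recent preprint \cite{oa} on the minimality of the triangular lattice, for instance, relies on the estimates of \cite{ss1} with their logarithmic loss.

\bigskip

Our first result shows that \eqref{ST} holds with $\beta=0$ and without the last term. The equation is needed only in $U$. Set $\dl(x)=\dist(x,\Lambda)$ and
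\begin{equation}\label{AB}
(A_M,B_M)=\begin{cases}
\Big(\pi\big(M-\frac{M^2}8\big),\ \pi\big(1-\frac M2+\frac{M^2}{12}\big)\Big)&\text{if }M\le2,\\[2mm]
\Big(\pi\big(\log\frac M2+\frac32\big),\ \frac{2\pi}{3M}\Big)&\text{if }M\ge2.
\end{cases}
\end{equation}

\begin{theo}\label{main}
Assume \eqref{eqj} and \eqref{density}, and let $\chi$ be a weight. There is an explicit vector field $G$ on $\mr^2$, depending only on $\Lambda$, $m$ and $\chi$, with the following properties.
\begin{enumerate}
\item $|G|\le1/\dl$ a.e., $\|G\|_{\lti}^2\le4\pi n$, and $\|\sqrt\chi\,G\|_{\lti}^2\le4\pi\sum_{p\in\Lambda}\chi(p)$.
\item We have
\begin{equation}\label{jW}
\hal\int\chi|j-G|^2\le W(j,\chi)+A_M\sum_{p\in\Lambda}\chi(p)+B_M\sum_{p\in\Lambda}\|\nabla\chi\|_{L^\infty(B(p,1))}.
\end{equation}
\end{enumerate}
\end{theo}

The constant $4\pi$ and the coefficient $1$ in front of $W$ are optimal. For $M\ge2$ so are $A_M$ and $B_M$: for every $n$ there are configurations for which the right side of \eqref{jW} is zero.

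In these configurations the charges are far apart. When many charges share a bounded region, their repulsion leads to a much smaller error. Let $N$ be the number of squares $z+[0,1)^2$, $z\in\mathbb Z^2$, that meet $\Lambda$, and put
\[
\lambda=n/N,\qquad \ell=1+\log\lambda.
\]
At least a quarter of each of these squares lies in $\widehat U$, so
\begin{equation}\label{Nbound}
N\le\min\{n,4|\widehat U|\}.
\end{equation}
Our second result concerns the field
\[
G_0=\np\log\min\{\dl,1\},
\]
which depends on $\Lambda$ alone, like the one constructed in \cite{st}.

\begin{theo}\label{main2}
Assume \eqref{eqj} and \eqref{density}, and let $\chi$ be a weight. Then $\|G_0\|_{\lti}^2\le4\pi n$, and for $0<\beta\le1$
\begin{equation}\label{jW2}
\hal\int\chi|j-G_0|^2+\sum_{p\in\Lambda}\chi(p)\le(1+\beta)W(j,\chi)+CN\E,
\end{equation}
where $\E$ is any one of the following quantities:
\begin{enumerate}
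\item[(a)] $\E=\sn{\chi}+\lambda^{1/2}\ell^{3/2}\sn{\nabla\chi}$;
\item[(b)] $\E=\sn{\chi}+\ell^2\sn{\nabla^2\chi}$, if $\chi\in C^2$;
\item[(c)] $\E=\|\chi\|_{C^{2,\alpha}}$, if $\chi\in C^{2,\alpha}$ with $0<\alpha\le1$.
\end{enumerate}
The constant $C$ depends only on $\beta$ and $M$, and in case (c) on $\alpha$.
\end{theo}

The rates $\lambda^{1/2}\ell^{3/2}$ and $\ell^2$ are optimal, including the powers of the logarithm. In particular (c) is false for $\alpha=0$. Moreover, $\beta=0$ is impossible for a field that depends only on $\Lambda$. Since $N\lambda^{1/2}\ell^{3/2}\le Cn$, case (a) also contains \eqref{ST} without its last term.

Eliminating $G$ and $G_0$ gives bounds on the current itself.

\begin{coro}\label{cor}
Under the same assumptions, with $S=\sum_{p\in\Lambda}\chi(p)$,
\begin{align}
\|\sqrt\chi\,j\|_{\lti}&\le2\sqrt{\pi S}+\sqrt2\,\big(W(j,\chi)+A_MS+B_Mn\sn{\nabla\chi}\big)^{1/2},\label{cor1}\\
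\|\sqrt\chi\,j\|_{\lti}^2&\le24\pi\,W(j,\chi)+CN\E.\label{cor2}
\end{align}
In particular, if $\chi\in C^{2,\alpha}$ then, whatever the number of charges,
\begin{equation}\label{cor3}
\|\sqrt\chi\,j\|_{\lti}^2\le24\pi\,W(j,\chi)+C_{M,\alpha}|\widehat U|\,\|\chi\|_{C^{2,\alpha}}.
\end{equation}
\end{coro}

Bounds in $L^q$, $1\le q<2$, follow from $\|f\|_{L^q(U)}\le C_q|U|^{1/q-1/2}\|f\|_{\lti}$.

As an illustration, let $j$ solve \eqref{eqj} in the whole plane with $\Lambda$ locally finite. Let $\chi_R$ be supported in $B(0,R)$, equal to $1$ on $B(0,R-1)$ and uniformly Lipschitz, and suppose that $W(j,\chi_R)=O(R^2)$. To deduce $\|\sqrt{\chi_R}\,j\|_{\lti}=O(R)$ from \eqref{ST}, one must know that both $n$ and $n'\log n'$ are $O(R^2)$. Theorem \ref{main} removes the second requirement. If the $\chi_R$ are bounded in $C^{2,\alpha}$, Theorem \ref{main2} removes the first as well. It also yields $\#(\Lambda\cap B(0,R-1))=O(R^2)$, a condition which in \cite{ss1} is part of the definition of an admissible current.

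\bigskip

The proofs consist in testing \eqref{eqj} against a trial potential and completing a square. For Theorem \ref{main} we attach a radial potential to each charge and take the \emph{maximum} of these potentials. The Dirichlet energy of a maximum is at most the sum of the individual energies, however close the charges are, and this makes the ball construction unnecessary.

Several ingredients have precedents. Completing the square is the classical duality between the Dirichlet and Thomson principles. It is used in \cite{oa}, on a torus and without a weight, with a trial potential built on Voronoi cells. The potential of the nearest charge appears in the electrostatic inequalities of Baxter \cite{baxter} and Lieb--Yau \cite{ly}, and Lemma \ref{self} rests on the same sign of the flux through the cell boundaries. Screening each charge by a ball of background goes back to Lieb--Narnhofer \cite{ln} and Sari--Merlini \cite{sm}. Lemma \ref{glaeser} combines Glaeser's inequality \cite{glaeser} with a weak form of a lemma of Colombini--Jannelli--Spagnolo \cite{cjs}.

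Section \ref{sec2} collects the estimates that do not involve $j$. In Section \ref{sec3} we construct the trial potentials and prove the two theorems and the corollary. The optimality statements are made precise and proved in Section \ref{sec4}.

\begin{remark}
We write $x^\perp=(-x_2,x_1)$ and $\np=(-\partial_2,\partial_1)$, so that $\curl(x^\perp/|x|^2)=2\pi\delta_0$. We set $a_\pm=\max\{\pm a,0\}$ and $\log_+a=(\log a)_+$, with $\log_+0=0$. Sums and maxima over $p$ are taken over $\Lambda$. Once a weight is fixed, $S=\sum_p\chi(p)$ and $L=\sn{\nabla\chi}$.
\end{remark}

\section{Lorentz space and weight estimates}\label{sec2}

\subsection{Estimates in $\lti$}

The norm \eqref{deflor} is monotone in $|f|$, and $\|f\|_{\lti}\le\|f\|_{L^2}$ by the Cauchy--Schwarz inequality. We need only one further property.

\begin{lem}\label{lor}
If $|f(x)|\le\max_pc_p/|x-p|$ a.e., with $c_p\ge0$, then $\|f\|_{\lti}^2\le4\pi\sum_pc_p^2$.
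\end{lem}

\begin{proof}
Up to a null set, $\{|f|>t\}$ is covered by the balls $B(p,c_p/t)$. Its measure is thus at most $a/t^2$, where $a=\pi\sum_pc_p^2$. Hence $\int_E|f|\le\int_0^\infty\min\{|E|,a/t^2\}\,dt=2\sqrt{a|E|}$.
\end{proof}

\subsection{Estimates for the distance function}

Set
\[
D=\{\dl<1\},\qquad\Phi=\log_+(1/\dl).
\]
Then $G_0=-\np\Phi$ and $|\nabla\Phi|=e^\Phi\one_D=\one_D/\dl$ a.e. Lemma \ref{lor} therefore gives $\|G_0\|_{\lti}^2\le4\pi n$.

\begin{lem}\label{dist}
The set $D$ is covered by $9N$ unit squares, and $m(D)\le27\pi MN$. Moreover, with $C$ universal,
\begin{equation}\label{Phiint}
\int\Phi^2\le CN\ell^2,\qquad\int_D(1+\Phi)e^\Phi\le CN\lambda^{1/2}\ell.
\end{equation}
\end{lem}

\begin{proof}
The squares that meet $\Lambda$, together with their neighbors, cover $D$. Each quarter of a unit square either misses $U$ or lies in a ball of radius $3/4$ centered in $U$. By \eqref{density}, a unit square thus has $m$-measure at most $3\pi M$.

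For $t\ge0$ we have $|\{\Phi>t\}|\le\min\{9N,\pi ne^{-2t}\}\le9N\min\{1,\lambda e^{-2t}\}$. The two integrals in \eqref{Phiint} are equal to
\[
\int_0^\infty2t\,|\{\Phi>t\}|\,dt\qquad\text{and}\qquad|D|+\int_0^\infty(2+t)e^t\,|\{\Phi>t\}|\,dt,
\]
and the bounds follow by splitting at $t=\hal\log\lambda$.
\end{proof}

\subsection{Estimates for smooth weights}

For a weight $\chi\in C^2$ we define
\[
K=\frac{|\nabla\chi|^2}{\chi}+(\Delta\chi)_-\quad\text{on }\{\chi>0\},\qquad K=0\quad\text{on }\{\chi=0\}.
\]
The zeros of $\chi$ are minima, so $(\Delta\chi)_-\le K$ everywhere.

\begin{lem}\label{glaeser}
Let $\chi\in C^2$ be a weight.
\begin{enumerate}
\item $|\nabla\chi|^2\le2\chi\sn{\nabla^2\chi}$. In particular $K\le4\sn{\nabla^2\chi}$ and $L\le\sn{\chi}+\sn{\nabla^2\chi}$.
\item If $\|\chi\|_{C^{2,\alpha}}\le1$ and $\gamma=\frac{\alpha}{4(2+\alpha)}$, then $\int_{Q\cap\{\chi>0\}}K\chi^{-\gamma}\le C_\alpha$ for every unit square $Q$.
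\end{enumerate}
\end{lem}

\begin{proof}
Taylor's formula gives $0\le\chi(x)-h|\nabla\chi(x)|+\hal h^2\sn{\nabla^2\chi}$ for all $h>0$. Optimizing in $h$ proves the first item.

We turn to the second. For a unit vector $e$,
\[
0\le\chi(x+he)+\chi(x-he)\le2\chi(x)+h^2\partial_e^2\chi(x)+Ch^{2+\alpha}.
\]
Where $\chi(x)>0$, the choice $h=\chi(x)^{1/(2+\alpha)}$ gives $(\Delta\chi)_-\le C\chi^{4\gamma}$. Hence $(\Delta\chi)_-\chi^{-\gamma}$ is bounded.

Next let $0<t\le1$, and let $f$ be the restriction of $\chi$ to a segment of length one. Divide the segment into $\lceil t^{-1/(2+\alpha)}\rceil$ intervals of equal length $h$, so that $h^{2+\alpha}\le t$. On each such interval $I$, a Taylor polynomial $P$ of degree at most two satisfies $|f-P|\le Ct$ and $|f'-P'|\le Ch^{1+\alpha}$. Since $P$ has at most two intervals of monotonicity,
\[
\int_{I\cap\{f\le t\}}|f'|\le\int_{I\cap\{|P|\le(C+1)t\}}|P'|+Ch^{2+\alpha}\le C't.
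\]
We sum over $I$ and integrate over the segments parallel to the sides of $Q$. This gives
\[
\int_{Q\cap\{\chi\le t\}}|\nabla\chi|\le Ct^{1-\frac1{2+\alpha}}=Ct^{\hal+2\gamma}.
\]
By the first item, $|\nabla\chi|^2\chi^{-1-\gamma}\le Ct^{-\hal-\gamma}|\nabla\chi|$ on $\{t/2<\chi\le t\}$. The integral of $|\nabla\chi|^2\chi^{-1-\gamma}$ over this part of $Q$ is therefore at most $Ct^\gamma$. Summing over $t=2^{-k}$, $k\ge0$, completes the proof.
\end{proof}

\section{Energy estimates by trial potentials}\label{sec3}

In this section we assume \eqref{eqj} and \eqref{density}, and we fix a weight $\chi\not\equiv0$.

\subsection{Testing the equation}

By Fubini's theorem and \eqref{density},
\begin{equation}\label{logm}
\int\log_+\frac r{|y-z|}\,dm(y)=\int_0^rm(B(z,s))\frac{ds}s\le\pi Mr\qquad\text{for }z\in U,\ 0<r\le1.
\end{equation}
We will also use the elementary bound, valid for bounded $V$ and $y,z\in V$,
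\begin{equation}\label{conv}
\int_V\frac{dx}{|x-y||x-z|}\le C_V\Big(1+\log_+\frac1{|y-z|}\Big).
\end{equation}

\begin{lem}\label{local}
The field $j-G_0$ belongs to $L^2_{\rm loc}(U)$, and the limit \eqref{WR} exists and is finite.
\end{lem}

\begin{proof}
Let $v=j-\sum_p(x-p)^\perp/|x-p|^2$, and let $V\Subset U$ be an open set containing $\Lambda$. In $V$, the field
\[
v(x)+\frac1{2\pi}\int_V\frac{(x-y)^\perp}{|x-y|^2}\,dm(y)
\]
has zero curl and divergence, so it is smooth. By \eqref{conv} and \eqref{logm}, it follows that $|v|^2$ and $|v|/|x-p|$, $p\in\Lambda$, are locally integrable. Since $j-G_0-v$ is bounded, the first claim follows. Also, $\chi|j|^2-\chi(p)|x-p|^{-2}$ is integrable near each $p$, which gives the second.
\end{proof}

\begin{definition}
A trial potential is a function $\psi$ with compact support in $U$, locally Lipschitz in $\mr^2\setminus\Lambda$, such that near each $p\in\Lambda$ the function
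\[
u_p(x)=\psi(x)+\chi(p)\log|x-p|
\]
satisfies $|\nabla u_p|\le C\log(1/|x-p|)$ for some $C$. Then $u_p$ extends continuously to $p$, and we set $b_p=u_p(p)$.
\end{definition}

\begin{lem}\label{ibp}
If $\psi$ is a trial potential then, as $\eta\to0$,
\begin{equation}\label{ibpeq}
-\int_{U_\eta}j\cdot\np\psi=2\pi\sum_p\Big(\chi(p)\log\frac1\eta+b_p\Big)-\int\psi\,dm+o(1).
\end{equation}
\end{lem}

\begin{proof}
For small $\eta$, let $\psi_\eta$ be equal to $\chi(p)\log(1/\eta)+u_p$ in each $\bar B(p,\eta)$ and to $\psi$ elsewhere. Then $\psi_\eta\in C_c(U)\cap W^{1,3}$, while $j\in L^{3/2}_{\rm loc}(U)$ by Lemma \ref{local}. After mollification we may therefore test \eqref{eqj} against $\psi_\eta$, and we obtain
\[
-\int j\cdot\np\psi_\eta=2\pi\sum_p\psi_\eta(p)-\int\psi_\eta\,dm.
\]
The contribution of the balls $B(p,\eta)$ to the left side tends to zero by H\"older's inequality. By \eqref{logm}, $\int|\psi-\psi_\eta|\,dm\le\pi MS\eta$.
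\end{proof}

\subsection{The estimate with sharp constants}

For $p\in\Lambda$ and $s>0$ we set
\[
\chi_p(s)=\min_{\bar B(p,s)}\chi,\qquad\theta_p(s)=\Big(1-\frac{m(B(p,s))}{2\pi}\Big)_+.
\]
Thus $\theta_p(s)$ is the fraction of the charge at $p$ that the background leaves unscreened at distance $s$. We define
\begin{equation}\label{defG}
\psi_p(x)=\int_{|x-p|}^\infty\chi_p(s)\theta_p(s)\frac{ds}s,\qquad\psi=\max_p\psi_p,\qquad G=-\frac{\np\psi}{\chi},
\end{equation}
with $G=0$ on $\{\chi=0\}$. Theorem \ref{main} will follow from a more precise estimate, in which $M$ does not appear.

\begin{pro}\label{precise}
The field \eqref{defG} satisfies $|G|\le1/\dl$ and $\sqrt\chi\,|G|\le\max_p\sqrt{\chi(p)}/|x-p|$ a.e. Moreover,
\begin{equation}\label{preciseeq}
\hal\int\chi|j-G|^2\le W(j,\chi)+\pi\sum_p\int_0^\infty\big(\chi(p)\one_{\{s<1\}}-\chi_p(s)\theta_p(s)^2\big)\frac{ds}s.
\end{equation}
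\end{pro}

\begin{proof}
The proof has three steps.

{\it Step 1:} The function $\psi$ is a trial potential

The function $\chi_p$ is non-increasing and $\chi_p(|x-p|)\le\chi(x)$. Hence every $\psi_p$ vanishes on $\{\chi=0\}$. It follows that $\psi$ has compact support in $U$, and that $\chi G=-\np\psi$ a.e. in $\mr^2$. Each $\psi_p$ is locally Lipschitz away from $p$.

If $\chi(p)>0$, then $\psi_p$ tends to $+\infty$ at $p$ while the other potentials remain bounded. So $\psi=\psi_p$ near $p$, and there, with $s=|x-p|$,
\[
|\nabla u_p|=\frac{\chi(p)-\chi_p(s)\theta_p(s)}s\le L+\frac M2\chi(p).
\]
If $\chi(p)=0$, then $\psi_p\equiv0$, so $\psi$ is Lipschitz near $p$ and $b_p=\psi(p)=0$. Thus $\psi$ is a trial potential, and in both cases
\begin{equation}\label{s1}
\chi(p)\log\frac1\eta+b_p=\int_\eta^\infty\chi_p\theta_p\frac{ds}s+o(1).
\end{equation}

{\it Step 2:} Bounds on $G$ and $\psi$

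For a.e. $x$ there is a $p$ such that $\nabla\psi(x)=\nabla\psi_p(x)$. If $\chi(x)>0$ and $s=|x-p|$, the inequality $\chi_p(s)\le\chi(x)$ then gives
\[
|G(x)|=\frac{\chi_p(s)\theta_p(s)}{\chi(x)s}\le\frac1s,\qquad
\chi(x)|G(x)|^2\le\frac{\chi_p(s)\theta_p(s)^2}{s^2}\le\frac{\chi(p)}{s^2}.
\]
This proves the pointwise bounds. It also shows that $\chi|G|^2$ is bounded by the sum over all $p$ of the radial functions $\chi_p\theta_p^2/s^2$, whence
\begin{equation}\label{s2}
\hal\int_{U_\eta}\chi|G|^2\le\pi\sum_p\int_\eta^\infty\chi_p\theta_p^2\frac{ds}s.
\end{equation}
Similarly $\psi\le\sum_p\psi_p$, so Fubini's theorem yields
\begin{equation}\label{s3}
\int\psi\,dm\le\sum_p\int_0^\infty\chi_p\theta_p\,m(B(p,s))\frac{ds}s=2\pi\sum_p\int_0^\infty\chi_p\theta_p(1-\theta_p)\frac{ds}s.
\end{equation}
These integrals converge at $0$, since $1-\theta_p(s)\le Ms/2$ for $s<1$.

{\it Step 3:} Completing the square

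We have
\[
\hal\int_{U_\eta}\chi|j-G|^2=\hal\int_{U_\eta}\chi|j|^2+\int_{U_\eta}j\cdot\np\psi+\hal\int_{U_\eta}\chi|G|^2.
\]
We insert \eqref{ibpeq} and \eqref{s1}--\eqref{s3}. Because $-2\theta+2\theta(1-\theta)+\theta^2=-\theta^2$, the result is
\[
\hal\int_{U_\eta}\chi|j-G|^2\le\hal\int_{U_\eta}\chi|j|^2-\pi\sum_p\int_\eta^\infty\chi_p\theta_p^2\frac{ds}s+o(1).
\]
By \eqref{WR}, the first term on the right is $W(j,\chi)+\pi S\int_\eta^1\frac{ds}s+o(1)$. Letting $\eta\to0$ gives \eqref{preciseeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first item follows from Proposition \ref{precise} and Lemma \ref{lor}. For the second, let $\vartheta(s)=(1-Ms/2)_+$ and $L_p=\|\nabla\chi\|_{L^\infty(B(p,1))}$. For $s<1$, \eqref{density} gives
\[
\chi_p\theta_p^2\ge\chi_p\vartheta^2\ge(\chi(p)-L_ps)\vartheta^2.
\]
The integral in \eqref{preciseeq} associated to $p$ is therefore at most
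\[
\chi(p)\int_0^1(1-\vartheta^2)\frac{ds}s+L_p\int_0^1\vartheta^2\,ds.
\]
A direct computation shows that
\begin{equation}\label{ABint}
\pi\int_0^1(1-\vartheta^2)\frac{ds}s=A_M,\qquad\pi\int_0^1\vartheta^2\,ds=B_M,
\end{equation}
and \eqref{jW} follows.
\end{proof}

\begin{remark}
If $m$ is at most Lebesgue measure, then $\theta_p(s)\ge(1-s^2/2)_+$ for all $s$, and \eqref{preciseeq} gives
\[
\hal\int\chi|j-G|^2\le W(j,\chi)+\pi\Big(\frac34-\frac{\log2}2\Big)S+\frac{8\sqrt2\,\pi}{15}\sum_p\|\nabla\chi\|_{L^\infty(B(p,\sqrt2))}.
\]
This is a weighted version, with a remainder term, of the lower bound of \cite{ln,sm}. At the neutral density $1/2\pi$ that bound is $-0.2017$ per unit area, while the triangular lattice has energy $-0.2011$, to four decimals \cite{ss1}.
\end{remark}

\subsection{Estimates for crowded configurations}

In \eqref{s2} we discarded what is gained when the potentials of different charges overlap. The next lemma recovers this gain for $G_0$. We fix $T=M+2$ and define
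\[
g(t)=0\quad\text{for }0\le t\le T,\qquad g(t)=t-T+1-e^{T-t}\quad\text{for }t>T.
\]
The function $g$ is Lipschitz and $0\le g(t)\le t$. We define $W(G_0,\chi)$ by the formula \eqref{WR}.

\begin{lem}\label{self}
We have
\[
-W(G_0,\chi)\ge\pi(T-1)S+\hal\int_D\chi e^\Phi-e^{2T}\int_D\chi+\hal\int g(\Phi)\nabla\Phi\cdot\nabla\chi.
\]
\end{lem}

\begin{proof}
Let $V_p$ be the set of points of $B(p,1)$ that are closer to $p$ than to any other point of $\Lambda$. These sets partition $D$ up to a null set. Each is convex, so in polar coordinates $V_p=\{p+s\omega\mid\omega\in\mathbb S^1,\ 0\le s<\rho_p(\omega)\}$. On $V_p$ we have $\nabla\Phi=-\omega/s$. The function $w=\chi g(\Phi)$ is non-negative, so for small $\eta$
\begin{align*}
\int_{V_p\setminus\bar B(p,\eta)}\nabla\Phi\cdot\nabla w
&=\int_{\mathbb S^1}\big(w(p+\eta\omega)-w(p+\rho_p(\omega)\omega)\big)\,d\omega\\
&\le2\pi\chi(p)\Big(\log\frac1\eta-T+1\Big)+o(1).
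\end{align*}
We sum over $p$, expand $\nabla w$, and let $\eta\to0$. This gives
\[
2W(G_0,\chi)+\int_D\chi\,(g'(\Phi)-1)e^{2\Phi}+\int g(\Phi)\nabla\Phi\cdot\nabla\chi\le-2\pi(T-1)S.
\]
The function $(g'(\Phi)-1)e^{2\Phi}$ equals $e^{T+\Phi}$ where $\Phi>T$ and $-e^{2\Phi}$ where $0<\Phi<T$. In both cases it is at least $e^\Phi-2e^{2T}$, and the lemma follows.
\end{proof}

We combine this with Lemma \ref{ibp}.

\begin{pro}\label{master}
Let $0<\beta\le1$, and let $\psi$ be a trial potential with $0\le\psi\le\chi\Phi$. Suppose that $Z=\nabla\psi-\chi\nabla\Phi$ satisfies $|Z|\le L(1+\Phi)\one_D$ a.e. Then
\begin{equation}\label{mastereq}
\frac1{2(1+\beta)}\int\chi|j-G_0|^2+\pi S+\hal\int_D\chi e^\Phi\le W(j,\chi)+C_MN(\sn{\chi}+L)+\Rem,
\end{equation}
where
\[
\Rem=-2\pi\sum_pb_p+\frac1\beta\int_{\{\chi>0\}}\frac{|Z|^2}\chi+\int\nabla\Phi\cdot\Big(Z-\hal g(\Phi)\nabla\chi\Big).
\]
\end{pro}

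\begin{proof}
Since $\chi G_0=-\np\psi+Z^\perp$ and $G_0\cdot Z^\perp=-\nabla\Phi\cdot Z$, we have a.e.
\[
\hal\chi|j|^2=\hal\chi|j-G_0|^2-\hal\chi|G_0|^2-j\cdot\np\psi+(j-G_0)\cdot Z^\perp-\nabla\Phi\cdot Z.
\]
The last two terms are integrable, by Lemmas \ref{dist} and \ref{local}. We integrate over $U_\eta$ and use Lemma \ref{ibp}. The terms in $\log\eta$ cancel, and in the limit
\begin{multline}\label{identity}
W(j,\chi)=\hal\int\chi|j-G_0|^2-W(G_0,\chi)+2\pi\sum_pb_p-\int\psi\,dm\\
+\int(j-G_0)\cdot Z^\perp-\int\nabla\Phi\cdot Z.
\end{multline}

On $\{\chi=0\}$ we have $\psi=0$, hence $Z=0$ a.e. On $\{\chi>0\}$, Young's inequality and $\beta\le1$ give
\[
|(j-G_0)\cdot Z^\perp|\le\frac\beta{2(1+\beta)}\chi|j-G_0|^2+\frac{|Z|^2}{\beta\chi}.
\]
If $p$ is a point of $\Lambda$ nearest to $x$, then $\chi(x)\le\chi(p)+L\dl(x)$. As $\dl\Phi\le1$, this implies
\[
\psi\le\chi\Phi\le\sum_p\chi(p)\log_+\frac1{|x-p|}+L\one_D.
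\]
By \eqref{logm} and Lemma \ref{dist}, we get $\int\psi\,dm\le\pi MS+27\pi MNL$. We insert these bounds and Lemma \ref{self} into \eqref{identity}. Since $T-1-M=1$ and $|D|\le9N$, we obtain \eqref{mastereq}.
\end{proof}

It remains to choose $\psi$.

\begin{proof}[Proof of Theorem \ref{main2}]
The bound on $G_0$ was proved in Section \ref{sec2}. In each of the three cases $\sn{\chi}+L\le C\E$; in case (b) this uses Lemma \ref{glaeser}. It therefore suffices to find $\psi$ as in Proposition \ref{master} such that
\begin{equation}\label{goal}
\Rem\le\hal\int_D\chi e^\Phi+CN\E.
\end{equation}
Indeed, \eqref{jW2} then follows on multiplying \eqref{mastereq} by $1+\beta$.

{\it Step 1:} Weights of class $C^2$

We take $\psi=\chi\Phi$. Near $p$ we have $u_p=(\chi-\chi(p))\log(1/|x-p|)$, so $\psi$ is a trial potential with $b_p=0$. Also $Z=\Phi\nabla\chi$. Let $H(t)=\int_0^t(s-\hal g(s))\,ds$, so that $0\le H(t)\le t^2/2$. The function $H(\Phi)$ belongs to $W^{1,1}(\mr^2)$, and hence
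\[
\int\nabla\Phi\cdot\Big(Z-\hal g(\Phi)\nabla\chi\Big)=\int\nabla\big(H(\Phi)\big)\cdot\nabla\chi=-\int H(\Phi)\Delta\chi\le\hal\int\Phi^2(\Delta\chi)_-.
\]
It follows that
\begin{equation}\label{RK}
\Rem\le\frac1\beta\int K\Phi^2.
\end{equation}
By Lemmas \ref{dist} and \ref{glaeser}, this is at most $CN\ell^2\sn{\nabla^2\chi}$. This proves case (b).

{\it Step 2:} Weights of class $C^{2,\alpha}$

We keep the same $\psi$. Both sides of \eqref{jW2} are homogeneous of degree one in $\chi$, so we may assume that $\|\chi\|_{C^{2,\alpha}}=1$. Then $K\le C$. Let $\gamma$ be as in Lemma \ref{glaeser}. From $\Phi^2\le C_\gamma e^{\gamma\Phi/(1+\gamma)}$ and Young's inequality we get, on $D\cap\{\chi>0\}$,
\[
\frac1\beta K\Phi^2\le C\big(\chi e^\Phi\big)^{\frac\gamma{1+\gamma}}\big(K^{1+\gamma}\chi^{-\gamma}\big)^{\frac1{1+\gamma}}\le\hal\chi e^\Phi+CK\chi^{-\gamma}.
\]
Since $D$ is covered by $9N$ unit squares, \eqref{RK} and the second item of Lemma \ref{glaeser} give \eqref{goal}. This proves case (c).

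{\it Step 3:} Lipschitz weights

Now $|\nabla\chi|^2/\chi$ need not be integrable, and we modify $\chi\Phi$ where $\chi$ is small. Let $0<\delta\le1$, to be chosen below, and set
\[
\chi_1=\min\{\chi,L\delta\},\qquad F(c,t)=\int_t^\infty(c-Ls)_+\frac{ds}s,\qquad\psi=(\chi-\chi_1)\Phi+F(\chi_1,\dl).
\]
Because $\chi_1\le L$, the function $\psi$ vanishes outside $D$, and in $D$
\begin{equation}\label{diff}
\chi\Phi-\psi=\int_{\dl}^1\min\{\chi_1,Ls\}\frac{ds}s.
\end{equation}
In particular $0\le\psi\le\chi\Phi$.

The function $F$ is $C^1$ on $[0,\infty)\times(0,\infty)$, with $\partial_cF=\log_+\frac c{Lt}$ and $\partial_tF=-(c-Lt)_+/t$. Since $\nabla\Phi=-\nabla\dl/\dl$ in $D$, the chain rule gives, a.e. in $D$,
\begin{equation}\label{Zform}
Z=\Phi\nabla(\chi-\chi_1)+\Big(\log_+\frac{\chi_1}{L\dl}\Big)\nabla\chi_1-\min\{\chi_1,L\dl\}\nabla\Phi.
\end{equation}
The first term vanishes a.e. on $\{\chi\le L\delta\}$, the second vanishes a.e. on $\{\chi>L\delta\}$, and each is bounded by $L\Phi$. The third is bounded by $L$. Hence $|Z|\le L(1+\Phi)\one_D$. Near $p$ we have $\nabla u_p=Z+(\chi-\chi(p))\nabla\Phi$, so $\psi$ is a trial potential.

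We estimate the three terms of $\Rem$. By \eqref{diff},
\[
-b_p=\int_0^1\min\{\chi_1(p),Ls\}\frac{ds}s\le L\delta\Big(1+\log\frac1\delta\Big).
\]
Using $(\log_+a)^2\le a$ and $\min\{a,b\}^2\le ab$ in \eqref{Zform}, we find on $D\cap\{\chi>0\}$
\[
\frac{|Z|^2}\chi\le3L\Big(\frac{\Phi^2}\delta+2e^\Phi\Big).
\]
The integrand in the last term of $\Rem$ is bounded by $2L(1+\Phi)e^\Phi\one_D$. Thus \eqref{Phiint} gives
\[
\Rem\le CLN\Big(\lambda\delta\Big(1+\log\frac1\delta\Big)+\frac{\ell^2}\delta+\lambda^{1/2}\ell\Big).
\]
We choose $\delta=(\ell/\lambda)^{1/2}$. Since $1\le\ell\le\lambda$, we have $\delta\le1$ and $1+\log(1/\delta)\le\ell$. Therefore $\Rem\le CLN\lambda^{1/2}\ell^{3/2}$, which proves case (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Estimate \eqref{cor1} follows from Theorem \ref{main} and
\[
\|\sqrt\chi\,j\|_{\lti}\le\|\sqrt\chi\,G\|_{\lti}+\|\sqrt\chi\,(j-G)\|_{L^2}.
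\]

To prove \eqref{cor2}, let $p$ be a point of $\Lambda$ nearest to $x$. Then $\sqrt{\chi(x)}-\sqrt{\chi(p)}$ is at most $(L\dl(x))^{1/2}$. If $\chi\in C^2$, it is also at most $\sn{\nabla^2\chi}^{1/2}\dl(x)$, by Lemma \ref{glaeser}. Hence
\[
\sqrt\chi\,|G_0|\le\max_p\frac{\sqrt{\chi(p)}}{|x-p|}+w,
\]
where $w^2=Le^\Phi\one_D$ in case (a) and $w^2=\sn{\nabla^2\chi}\one_D$ in cases (b) and (c). In all cases $\int w^2\le CN\E$, by Lemma \ref{dist}. The triangle inequality and Lemma \ref{lor} give
\[
\|\sqrt\chi\,j\|_{\lti}^2\le3\Big(\int\chi|j-G_0|^2+4\pi S+\int w^2\Big)\le12\pi\Big(\hal\int\chi|j-G_0|^2+S\Big)+CN\E.
\]
Theorem \ref{main2} with $\beta=1$ now yields \eqref{cor2}. Finally, \eqref{cor3} follows from case (c) and \eqref{Nbound}.
\end{proof}

\section{Optimality of the estimates}\label{sec4}

We begin with the constants in Theorem \ref{main} and the role of $\beta$ in Theorem \ref{main2}.

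\begin{pro}\label{opt1}
The following hold.
\begin{enumerate}
\item Assume \eqref{eqj} and \eqref{density}, and let $\chi$ be a weight that is positive on $\Lambda$. Every $G$ with $\int\chi|j-G|^2<\infty$ satisfies $\|G\|_{\lti}^2\ge4\pi n$.
\item Fix $U$, $\Lambda$ and $m$ such that \eqref{density} holds and \eqref{eqj} has a solution. Suppose that for every solution $j$ and every smooth weight $\chi$ there is a $G$, in a fixed bounded subset of $\lti$, with
\[
\hal\int\chi|j-G|^2\le\kappa W(j,\chi)+C_\chi,
\]
where $\kappa$ is a constant and $C_\chi$ is independent of $j$. Then $\kappa\ge1$. If $G$ is independent of $j$ and $\chi$, then $\kappa>1$.
\item Let $M\ge2$, $n\ge1$ and $0<L\le1$. There exist $\Lambda$, $m$, $j$ satisfying \eqref{eqj} and \eqref{density} in $\mr^2$, and a weight $\chi$, such that $\chi(p)=1$ and $\|\nabla\chi\|_{L^\infty(B(p,1))}=L$ for all $p\in\Lambda$, and
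\[
W(j,\chi)=-n(A_M+B_ML).
\]
\end{enumerate}
\end{pro}

Letting $L\to0$ in the third item shows that $A_M$ cannot be lowered in \eqref{jW}, whatever constant replaces $B_M$. With $A_M$ fixed, $B_M$ cannot be lowered either.

\begin{proof}
For the first item, let $E=\bigcup_pB(p,\eta)$ with $\eta$ small. Then $|E|^{-1/2}\int_E|G_0|=2\sqrt{\pi n}$. By Lemma \ref{local}, $G-G_0$ is square integrable near $\Lambda$, so $|E|^{-1/2}\int_E|G-G_0|\to0$ as $\eta\to0$.

For the second, fix a solution $j$ and a smooth weight $\chi\not\equiv0$. For every constant vector $e$, the field $j+e$ is also a solution, and
\begin{gather*}
W(j+e,\chi)=W(j,\chi)+e\cdot\int\chi j+\frac{|e|^2}2\int\chi,\\
\hal\int\chi|j+e-G|^2-W(j+e,\chi)=\hal\int\chi|j-G|^2-W(j,\chi)-e\cdot\int\chi G.
\end{gather*}
Take for $G$ the field associated to $j+e$. The second line is at least $-C(1+|e|)$, and by hypothesis it is at most $(\kappa-1)W(j+e,\chi)+C_\chi$. Letting $|e|\to\infty$ rules out $\kappa<1$. If $\kappa=1$ and $G$ is fixed, it forces $\int\chi G=0$ for all $\chi$. Then $G=0$ in $U$, which contradicts the first item.

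For the third, let $R=2/M\le1$ and $\vartheta(s)=(1-s/R)_+$. Take $n$ points at mutual distances greater than $4$, and set
\[
m=\sum_p\frac{M\one_{B(p,R)}}{2|x-p|}\,dx,\qquad j=\sum_p\vartheta(|x-p|)\frac{(x-p)^\perp}{|x-p|^2},\qquad\chi=(1-L\dl)_+.
\]
A ball of radius $r<1$ meets at most one $B(p,R)$, and the integral of $1/|x-p|$ over it is at most $2\pi r$. Hence \eqref{density} holds. For $s\le R$, the circulation of $j$ along $\partial B(p,s)$ is $2\pi\vartheta(s)=2\pi-m(B(p,s))$, and \eqref{eqj} follows by radial symmetry. Finally, by \eqref{ABint},
\[
W(j,\chi)=\pi n\int_0^1\big((1-Ls)\vartheta^2-1\big)\frac{ds}s=-n(A_M+B_ML).\qedhere
\]
\end{proof}

The left side of \eqref{jW2} is non-negative. The next result therefore shows that the rates in cases (a) and (b) of Theorem \ref{main2} cannot be improved, for any choice of comparison field.

\begin{pro}\label{opt2}
There is a universal $c>0$ with the following property. Let $N\ge1$ be an integer, $U=(0,N)\times(0,1)$ and $m=0$. For arbitrarily large integers $\lambda$, there are a solution $j$ of \eqref{eqj}, with $\lambda$ charges in each of the $N$ unit squares of $U$, and a smooth weight $\chi\not\equiv0$, such that
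\[
W(j,\chi)\le-cN\lambda^{1/2}\ell^{3/2}\|\chi\|_{C^1}\qquad\text{and}\qquad W(j,\chi)\le-cN\ell^2\|\chi\|_{C^2}.
\]
\end{pro}

\begin{proof}
We construct a small cluster of negative energy and then fill $U$ with copies of it.

{\it Step 1:} One cluster

Fix $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi=1$ on $\bar B(0,\hal)$. For $k\ge2$, let $z_1,\dots,z_k$ be equally spaced on $\partial B(0,\hal)$, and let $J=\sum_i(x-z_i)^\perp/|x-z_i|^2$. For each $i$,
\[
\prod_{l\ne i}|z_i-z_l|=\prod_{l=1}^{k-1}\sin\frac{\pi l}k=k2^{1-k}.
\]
Expanding $|J|^2$ and applying \eqref{conv} to the cross terms, we find
\[
W(J,\phi)\le\pi k\log2+C\sum_{i\ne l}\Big(1+\log\frac1{|z_i-z_l|}\Big)\le C_0k^2.
\]
Fix an integer $A\ge2$ with $\pi\log A\ge C_0+2$, and set $P=A^k$ and $\rho=1/(3P)$. For $a\in\mr^2$ let $J_a(x)=\rho^{-1}J((x-a)/\rho)$ and $\phi_a(x)=\phi((x-a)/\rho)$. A change of variables in \eqref{WR} gives
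\begin{equation}\label{cluster}
W(J_a,\phi_a)=W(J,\phi)+\pi k\log\rho\le-2k^2.
\end{equation}

{\it Step 2:} Canceling the interaction between clusters

Divide $U$ into $NP^2$ squares of side $1/P$, and let $a$ run over their centers. The discs $\bar B(a,\rho)$ are disjoint and contained in $U$, and the complement of their union is connected. Let $\tilde\jmath=\sum_aJ_a$.

A field $v$ has zero curl and divergence exactly when $v_1-iv_2$ is holomorphic. This is the case for $\tilde\jmath-J_a$ in a neighborhood of $\bar B(a,\rho)$. By Runge's theorem, for every $\varepsilon>0$ there is a polynomial field $v$, with zero curl and divergence, such that $|\tilde\jmath-J_a-v|\le\varepsilon$ on $\bar B(a,\rho)$ for all $a$.

The field $j=\tilde\jmath-v$ solves \eqref{eqj} with $m=0$ and with $\lambda=kP^2$ charges in each unit square. By \eqref{cluster}, if $\varepsilon$ is small enough,
\[
W(j,\phi_a)\le W(J_a,\phi_a)+\int\phi_a\Big(\varepsilon|J_a|+\frac{\varepsilon^2}2\Big)\le-k^2.
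\]

{\it Step 3:} Conclusion

Let $\chi=\sum_a\phi_a$. Since $W$ is linear in the weight, $W(j,\chi)\le-Nk^2P^2$. On the other hand $\|\chi\|_{C^1}\le CP$, $\|\chi\|_{C^2}\le CP^2$, and $\ell=1+\log(kA^{2k})\le Ck$. Both $\lambda^{1/2}\ell^{3/2}\|\chi\|_{C^1}$ and $\ell^2\|\chi\|_{C^2}$ are therefore at most $Ck^2P^2$. As $k$ is arbitrary, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} S. Armstrong, S. Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.} {\bf 49} (2021), 46--121.

\bibitem{baxter} J. R. Baxter. Inequalities for potentials of particle systems. \emph{Illinois J. Math.} {\bf 24} (1980), 645--652.

\bibitem{cjs} F. Colombini, E. Jannelli, S. Spagnolo. Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 10} (1983), 291--312.

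\bibitem{glaeser} G. Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} {\bf 13} (1963), 203--210.

\bibitem{je} R. L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} {\bf 30} (1999), 721--746.

\bibitem{ls} T. Lebl\'e, S. Serfaty. Fluctuations of two dimensional Coulomb gases. \emph{Geom. Funct. Anal.} {\bf 28} (2018), 443--508.

\bibitem{ln} E. H. Lieb, H. Narnhofer. The thermodynamic limit for jellium. \emph{J. Stat. Phys.} {\bf 12} (1975), 291--310.

\bibitem{ly} E. H. Lieb, H.-T. Yau. The stability and instability of relativistic matter. \emph{Comm. Math. Phys.} {\bf 118} (1988), 177--213.

\bibitem{mrv} A. Monteil, R. Rodiac, J. Van Schaftingen. Ginzburg--Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold. arXiv:2008.13512.

\bibitem{oa} OpenAI. Triangular minimality for planar Coulomb renormalized energy. Preprint, September 2026, \texttt{github.com/openai/math}.

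\bibitem{ps} M. Petrache, S. Serfaty. Next order asymptotics and renormalized energy for Riesz interactions. \emph{J. Inst. Math. Jussieu} {\bf 16} (2017), 501--569.

\bibitem{ros} M. Rosenzweig, S. Serfaty. Sharp commutator estimates of all order for Coulomb and Riesz modulated energies. arXiv:2407.15650.

\bibitem{rs} N. Rougerie, S. Serfaty. Higher-dimensional Coulomb gases and renormalized energy functionals. \emph{Comm. Pure Appl. Math.} {\bf 69} (2016), 519--605.

\bibitem{sa} E. Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} {\bf 152} (1998), 379--403.

\bibitem{ss1} E. Sandier, S. Serfaty. From the Ginzburg--Landau model to vortex lattice problems. \emph{Comm. Math. Phys.} {\bf 313} (2012), 635--743.

\bibitem{ss2} E. Sandier, S. Serfaty. 2D Coulomb gases and the renormalized energy. \emph{Ann. Probab.} {\bf 43} (2015), 2026--2083.

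\bibitem{ss3} E. Sandier, S. Serfaty. 1D log gases and the renormalized energy: crystallization at vanishing temperature. \emph{Probab. Theory Related Fields} {\bf 162} (2015), 795--846.

\bibitem{sm} R. R. Sari, D. Merlini. On the $\nu$-dimensional one-component classical plasma: the thermodynamic limit problem revisited. \emph{J. Stat. Phys.} {\bf 14} (1976), 91--100.

\bibitem{lectures} S. Serfaty. Lectures on Coulomb and Riesz gases. arXiv:2407.21194.

\bibitem{st0} S. Serfaty, I. Tice. Lorentz space estimates for the Ginzburg--Landau energy. \emph{J. Funct. Anal.} {\bf 254} (2008), 773--825.

\bibitem{st} S. Serfaty, I. Tice. Lorentz space estimates for the Coulombian renormalized energy. arXiv:1105.3960.

\end{thebibliography}
\end{document}
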